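\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hf}{\tfrac12}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sect}[1]{\begin{center}\textbf{#1.}\end{center}}
\begin{document}

\begin{center}{\large\bf The McCoy--Tracy--Wu Formula\\ and the General Solution of Painlev\'e III}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{I}

The first determinant formula for a Painlev\'e transcendent, found by McCoy, Tracy and Wu \cite{MTW} in 1977, concerns the case $\be=0$ of the equation
\begin{equation}\psi''+t\inv\psi'=\hf\sinh2\psi+2t\inv(\al\sinh\psi+\be\cosh\psi).\label{P}\end{equation}
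Put $g(u)=(u-1)/(u+1)$. They proved that in this case a family of solutions is
\begin{equation}\psi=\sum_{n\ {\rm odd}}\frac2n\int\!\cdots\!\int\prod_{j=1}^n\frac{\la\,e^{-tu_j}}{u_j+u_{j+1}}
\Big[\prod_{j=1}^ng(u_j)^{a-\frac12}+\prod_{j=1}^ng(u_j)^{a+\frac12}\Big]du_1\cdots du_n,\label{series}\end{equation}
where $a=\al>-\hf$, $u_{n+1}=u_1$, and the integrals are over $(1,\infty)$. Widom \cite{W} rewrote the sum as the logarithm of a quotient of two Fredholm determinants and gave a much shorter proof.

The formula is special in two ways. One of the two parameters of the equation is zero, and one of the two constants of integration is fixed by decay at $+\infty$. With both parameters present, $y=e^\psi$ satisfies
\[y''=\frac{y'^2}{y}-\frac{y'}t+\frac{(\al+\be)y^2+\be-\al}{t}+\frac14\Big(y^3-\frac1y\Big),\]
which up to scaling is the general Painlev\'e III equation of type $D_6$. We show here that both restrictions are removed by changing the path of integration. The kernels stay as they are.

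Here is the simplest version. In (\ref{series}) replace each $\la\int_1^\infty$ by
\[\la_{-1}\int_{-1}^\infty+\la_0\int_0^\infty+\la_1\int_1^\infty,\]
the first two paths lying in the upper half-plane. If $|\re a|<\hf$ and the $\la_k$ are small, then the sum satisfies (\ref{P}) with
\begin{equation}\sin\pi\al=\sin\pi a+2\pi^2i\,e^{i\pi a}\la_1\la_{-1},\qquad \sin\pi\be=\pi i\,e^{i\pi a}\la_0,\label{three}\end{equation}
where $|\re\al|,\,|\re\be|<\hf$. The four constants $a,\la_{-1},\la_0,\la_1$ account for the two parameters and the two constants of integration. To obtain every solution we need two more arcs, and a determinant in place of the series.

Let $\G$ be the union of five oriented polygonal arcs, with vertices
\[\G_1:\ 1,\ +\infty;\qquad \G_0:\ 0,\ i,\ i+\infty;\qquad \G_{-1}:\ -1,\ -1+2i,\ 2i+\infty;\]
\[\G'_{\pm1}:\ \pm1,\ \hf(\pm1-i),\ 0.\]
Let $\la(u)$ equal $\la_k$ on $\G_k$ and $\mu_{\pm1}$ on $\G'_{\pm1}$. We call these five complex numbers the couplings. The segment from $-1$ to $1$ is called the cut, and the letter $k$ always denotes one of the points $-1,0,1$. The sets $\G$, $-\G$ and the cut meet only at these points.

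In order to reach complex parameters with large real parts we allow the picture to be twisted. Fix real numbers $\kappa_0$ and $\kappa_1=\kappa_{-1}$, and in each disc $|u-k|<\frac13$ apply to $\G$ and to the cut the map
\[u\mapsto k+(u-k)\,(3|u-k|)^{i\kappa_k}.\]
Segments ending at $k$ become spirals $u=k+\eta\,r^{\om_k}$, where $\om_k=1+i\kappa_k$, $|\eta|=1$ and $r=|u-k|$. We write $\G(k)$ for the part of $\G$ in the disc about $k$, and set
\[S_k=\{x\in\mathbb C:\ |\re\om_kx|<\hf\}.\]
The function $\sin\pi x$ is one-to-one on this strip. On a first reading one may take $\kappa_0=\kappa_1=0$.

Powers of $g$ are analytic off the cut and equal to 1 at infinity. Define
\[h(u)=e^{-tu/2}g(u)^{b/2},\qquad E(u)=\sqrt{\la(u)}\,h(u),\qquad K(u,v)=\frac{E(u)\,E(v)}{u+v}.\]
The operator $K$ acts on $L^2(\G)$, with integration against $dv$, and $(f_1,f_2)$ denotes the bilinear form $\int_\G f_1f_2\,du$. Throughout, $\re t>0$ and $a\in S_1$. The subscripts $+$ and $-$ refer to $b=a-\hf$ and $b=a+\hf$ respectively, and $\bK=K_+\oplus K_-$.

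In general $\bK$ is not compact, but the quotient of the determinants of $I+\bK$ and $I-\bK$ can still be defined. Let $J$ be the involution which is $-I$ on $\G(-1)$, is $(f_+,f_-)\mapsto(g^{-1/2}f_-,\,g^{1/2}f_+)$ on $\G(0)$, and is $I$ elsewhere. We shall see that $\bK+J\bK J$ is trace class, and we put
\begin{equation}D(t)=\det\big[(I+\bK)(I-J\bK J)\inv\big].\label{D}\end{equation}
If $\bK$ is trace class this is $\det(I+\bK)/\det(I-\bK)$.

It remains to say what $\al$ and $\be$ are. With $\s_1,\s_3$ the Pauli matrices, let
\[U(x)=\begin{pmatrix}1&2\pi ix\\0&1\end{pmatrix},\qquad L(x)=\s_1U(x)\s_1,\qquad \Delta=e^{i\pi b\s_3},\]
\begin{equation}W=L(\mu_{-1})\,\Delta\inv U(\mu_1),\qquad V_1=U(\la_1)\,W L(\la_{-1}),\qquad V_0=W\inv U(\la_0).\label{V}\end{equation}
We call the couplings {\it admissible} if there are $\al\in S_1$ and $\be\in S_0$ such that, for $b=a-\hf$,
\begin{equation}2\sin\pi\al=\tr V_1,\qquad 2\sin\pi\be=i\tr\s_1V_0.\label{ab}\end{equation}
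Small couplings are admissible. When $\mu_{\pm1}=0$ these relations are (\ref{three}).

\medskip
\noindent{\bf Theorem 1.} {\it For admissible couplings $D$ is meromorphic in $\re t>0$, and $\psi=\log D$ satisfies (\ref{P}) with the parameters given by (\ref{ab}). Moreover
\begin{equation}D=1+\big((I-K_+)\inv E_+,E_+\big)-\big((I-K_-)\inv E_-,E_-\big).\label{rank}\end{equation}
Wherever $\|\bK\|<1$, a value of $\psi$ is the sum of the series (\ref{series}), with $\la$ replaced by $\la(u_j)$ and the integrals taken over $\G$.}

\medskip
\noindent{\bf Theorem 2.} {\it Let $a,\al\in S_1$ and $\be\in S_0$. Every solution of (\ref{P}) defined near a point of $\re t>0$ satisfies $e^\psi=D$ for some couplings obeying (\ref{ab}).}

\medskip
No genericity is assumed, and we may always take $a=0$, which gives the kernels of the Ising model. A nonreal number $x$ belongs to $S_k$ if $\kappa_k=\re x/\operatorname{Im}x$. Hence {\it every solution of (\ref{P}) is given by (\ref{D}) whenever $\al$ and $\be$ lie outside $(-\infty,-\hf]\cup[\hf,\infty)$.} In Section VIII we deduce that every solution $e^\psi$ is a rational function of $t$, $D$ and $D'$ whenever neither $\al$ nor $\be$ belongs to $\hf+\mathbb Z$. At those exceptional values we obtain the general solution only as a limit.

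\sect{II}

Other treatments of the family (\ref{series}) are in \cite{BL,TW} for $\al=0$, and the connection problem for its tau function with general $\al$ is solved in \cite{BW}. For two-parameter families the closest result we know is that of Gavrylenko and Lisovyy \cite{GL}. They express the generic tau function of the $D_8$ equation, which is equivalent to the case $\al=\be=0$, as the Fredholm determinant of a matrix kernel made of Bessel functions. The method is extended in \cite{CGL} to other isomonodromic problems, with kernels built from solutions of auxiliary linear problems. In (\ref{D}) the kernels are scalar and elementary, the determinant is the transcendent itself, and no solution is omitted.

Several of our tools are borrowed. The reduction of Painlev\'e equations to linear singular integral equations goes back to Flaschka and Newell \cite{FN}; see \cite{FMZ} for Painlev\'e III. Fokas and Ablowitz \cite{FA} used a Cauchy kernel on several contours for Painlev\'e II. We pass from a kernel to a Riemann--Hilbert problem as in \cite{IIKS}, and Section VI uses a Schlesinger transformation in the sense of \cite{JMU}. Bertola \cite{Be} obtained determinants by factoring jump matrices into triangular ones, a device we use in Section VII. The effect of spirals on the spectra of singular integral operators is studied in \cite{BK}.

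We begin with estimates, in which $K$ stands for either of $K_\pm$. The twist is odd and bi-Lipschitz. So for $u\in\G(k)$ and $v\in\G(-k)$ we have
\[|u+v|\ge c\,(r+s),\qquad r=|u-k|,\quad s=|v+k|,\]
while on the rest of $\G\times\G$ the quantity $|u+v|$ is bounded away from zero. We call the sets $\G(k)\times\G(-k)$ the singular blocks. Near $k$,
\begin{equation}|h(z)|\asymp|z-k|^{\gamma_k},\qquad \gamma_k=\hf\,k\re\om_1b,\qquad |\gamma_k|<\hf.\label{h}\end{equation}
In particular $E\in L^2(\G)$.

Suppose that $\re\eta(u+v)\ge d>0$ on a product set, where $|\eta|=1$. The formula
\[\frac1{u+v}=\eta\int_0^\infty e^{-x\eta u}e^{-x\eta v}\,dx\]
shows that the kernel $f_1(u)f_2(v)/(u+v)$ on this set has trace norm at most $\|f_1\|\,\|f_2\|/d$. The complement of the singular blocks is a finite union of such sets, so its contribution to $K$ is trace class.

On a singular block the same kernel is trace class if
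\begin{equation}f_1=O(r^{\gamma}),\qquad f_2=O(s^{\gamma'}),\qquad \gamma,\gamma'>-\hf,\qquad \gamma+\gamma'>0.\label{tc}\end{equation}
Indeed, the part where $r\asymp2^{-i}$ and $s\asymp2^{-j}$ splits into a bounded number of sets as above with $d\asymp2^{-i}+2^{-j}$, and
\[\sum_{i,j\ge0}\frac{2^{-i(\gamma+\frac12)}\,2^{-j(\gamma'+\frac12)}}{2^{-i}+2^{-j}}<\infty.\]

Let $h^0$ be the leading term of $h$ at $k$. On each side of the cut it is a constant times $(z-k)^{kb/2}$, and $h=h^0\,(1+O(z-k))$. Let $E^0=\sqrt\la\,h^0$. By (\ref{tc}), $K$ differs by a trace class operator from the operator $K^0$ whose kernel is $E^0(u)E^0(v)/(u+v)$ on the singular blocks and zero elsewhere. On each arc of $\G(k)$ use the variable $x=-\log3r$, and replace $f$ by $f\,(du/dx)^{1/2}$. Then $K^0$ becomes a matrix Wiener--Hopf operator on $(0,\infty)$, whose kernel decays exponentially because $|\gamma_k|<\hf$. Thus $K$ is bounded. The same substitution shows that the kernel $|K(u,v)|$ defines a bounded operator.

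The operator $\bK+J\bK J$ vanishes on the blocks $\G(\pm1)\times\G(\mp1)$. Since $K_-=g^{1/2}K_+g^{1/2}$, on $\G(0)\times\G(0)$ it equals
\[K_+(1+g)\oplus K_-(1+g\inv).\]
As $g(0)=-1$, it is trace class by (\ref{tc}). All the estimates are locally uniform. Therefore $\bK$ in operator norm, and $\bK+J\bK J$ in trace norm, are holomorphic in $t$, $a$ and the square roots of the couplings.

\sect{III}

Next we show that for admissible couplings $I+K$ and $I-K$ are invertible outside a discrete set of $t$.

Orient $-\G$ as the image of $\G$ under $u\mapsto-u$. We say that a piecewise analytic matrix or row vector {\it has the standard jumps} if its value on the left of each arc is its value on the right, multiplied on the right by
\[U(\la(z))\ \mbox{ on }\G,\qquad L(\la(-z))\ \mbox{ on }-\G,\qquad \Delta\ \mbox{ on the cut}.\]
A positive circuit about 1, started just before $\G_1$, crosses in turn $\G_1$, $-\G'_{-1}$, the cut, $\G_1'$ and $-\G_{-1}$. The product of the jumps along it is $V_1$. A positive half-turn about 0, started just before $\G_1'$, crosses $\G_1'$, the cut, $-\G'_{-1}$ and $\G_0$, and the product is $V_0$. For a full turn about 0 it is $(V_0\s_1)^2$.

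Passing from $K_+$ to $K_-$ changes the signs of $\Delta$, $V_1$ and $V_0$. So if we put $\theta_\pm=\al\mp\hf$ and $\be_\pm=\pm\be$, then for $K_\pm$ the relations (\ref{ab}) read
\begin{equation}\tr V_1=2\cos\pi\theta_\pm,\qquad i\tr\s_1V_0=2\sin\pi\be_\pm,\qquad \hf\theta_\pm\in S_1,\quad\be_\pm\in S_0.\label{ab2}\end{equation}
In particular, for $k=0,1$ the product of the jumps around $k$ has eigenvalues $e^{2\pi i\rho}$ and $e^{-2\pi i\rho}$ with $\rho\in S_k$.

For $f\in L^2(\G)$ write
\[\hat f(z)=\int_\G\frac{E(v)f(v)}{v-z}\,dv,\qquad\mbox{so that}\qquad (Kf)(u)=E(u)\,\hat f(-u).\]
The jump of $\hat f$ across $\G$ is $2\pi iEf$.

Let $\epsilon=\pm1$. The identity plus a matrix Wiener--Hopf operator with integrable kernel is Fredholm if its symbol is invertible on the real line \cite{GK}. Suppose the symbol of $I-\epsilon K^0$ were singular at a real point. Prolong the spirals to $0<r<\infty$, using a separate copy of the plane for each $k$. A null vector of the symbol gives a function $f\ne0$, living on the spirals at 0 or on those at $\pm1$, which on each spiral is a constant times $(u-k)^\nu$, and for which
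\[\re\om_k\nu=-\hf,\qquad f(u)=\epsilon\,E^0(u)\,\hat f(-u).\]
Here $\hat f$ is formed with $E^0$ and with the spirals in the relevant copy of the plane. The integrals converge by (\ref{h}). Since $h^0(-z)=1/h^0(z)$, the row vector
\[\big(\epsilon\,\hat f(-z)\,h^0(z),\ \hat f(z)/h^0(z)\big)\]
has the standard jumps about the point $k=0$ or $1$. It is not zero, and it is multiplied by $x^{\om_k\nu}$ when $z-k$ is multiplied by $x^{\om_k}$ with $x>0$. Between two spirals it is therefore a constant vector times $(z-k)^\nu$. Going once around $k$, we find that $e^{-2\pi i\nu}$ is an eigenvalue of the product of the jumps. Hence $\nu=j\pm\rho$ with $j\in\mathbb Z$ and $\rho\in S_k$, which contradicts $\re\om_k\nu=-\hf$.

So $I-\epsilon K$ is Fredholm. Its index is zero because $K$ is symmetric for our bilinear form. By analytic Fredholm theory the dimension of its null space is constant outside a discrete set of $t$, and near any other point each null vector extends to a holomorphic family $f(t)$ of null vectors. Choose such a point for both signs. If $X$ denotes multiplication by $u$, and $E\otimes E$ has kernel $E(u)E(v)$, then
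\[\partial_tK=-\hf\,E\otimes E,\qquad XK+KX=E\otimes E.\]
Differentiating $f=\epsilon Kf$ and pairing with $f$ gives $(E,f)^2=0$. Now $f$ decays exponentially, so $Xf\in L^2$, and the second identity gives $Xf=-\epsilon KXf$. Thus $X$ preserves the sum of the two null spaces. This sum is finite-dimensional and $X$ has no eigenvectors, so the sum is zero.

This proves the assertion. It follows also that both sides of (\ref{rank}) are meromorphic in $t$ and the square roots of the admissible couplings. They are even in each square root, and so are meromorphic in $t$ and the couplings.

\sect{IV}

We now establish (\ref{rank}) and the series. Assume first that $\|\bK\|<1$. Let $\chi$ be the characteristic function of the set where $\delta<|u-k|<\delta\inv$ for all $k$. Put $e=\chi E_+/(u+1)^{1/2}$, so that $\chi E_\pm=(u\pm1)^{1/2}e$ for a suitable choice of branches, and let $B$ have kernel $e(u)e(v)/(u+v)$. On the support of $\chi$, the operators $\chi K_+\chi$ and $\chi K_-\chi$ are similar to
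\[A_+=(X+1)B\qquad\mbox{and}\qquad A_-=B(X-1).\]
Because $A_++A_-=e\otimes e$, we have $(I+A_-)(I+A_+)=(I-A_-)(I-A_+)+2\,e\otimes e$. Therefore
\[\frac{\det(I+\chi\bK\chi)}{\det(I-\chi\bK\chi)}=1+2\big((I-A_+)\inv(I-A_-)\inv e,\,e\big).\]
Insert between the two inverses the identity
\[2I=(X+1)(I-A_-)-(I-A_+)(X-1).\]
The right side becomes
\[1+\big((I-A_+)\inv(X+1)e,\,e\big)-\big((X-1)(I-A_-)\inv e,\,e\big),\]
which is the right side of (\ref{rank}) with $E_\pm$ replaced by $\chi E_\pm$.

Let $\delta\to0$. Then $\chi\to I$ strongly, and $\chi$ commutes with $J$. So $\chi(\bK+J\bK J)\chi$ converges in trace norm, while $(I-\chi\bK\chi)\inv$ and its adjoint converge strongly. The quotient of determinants therefore tends to $D$, and (\ref{rank}) follows when $\|\bK\|<1$.

The logarithm of the quotient is $\sum_{n\ {\rm odd}}\frac2n\tr(\chi\bK\chi)^n$, which is (\ref{series}) with truncated integrals. For odd $n$ we have $2\tr(\chi\bK\chi)^n=\tr[(\chi\bK\chi)^n-(-J\chi\bK\chi J)^n]$, and by telescoping this is $O(n\|\bK\|^{n-1})$ uniformly in $\delta$. So we may pass to the limit term by term.

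The limiting integrals converge absolutely. Where some pair $(u_j,u_{j+1})$ lies outside the singular blocks, the corresponding kernel is at most $C|E(u_j)E(u_{j+1})|$, and the absolute values of the other kernels define bounded operators. Otherwise, since $n$ is odd, all the $u_j$ lie in $\G(0)$. The bracket in (\ref{series}) is then $O(\sum|u_j|)$ and $u_j/(u_j+u_{j+1})$ is bounded, so the same estimate applies.

To extend (\ref{rank}) by analytic continuation we need to know that the open set of admissible couplings is connected. The trace of $V_1$ is affine in $\la_1$ and does not involve $\la_0$. The trace of $\s_1V_0$ is affine in $\la_0$ and does not involve $\la_1$. The two slopes are
\[2\pi i\,(W_{21}+2\pi i\la_{-1}W_{22})\qquad\mbox{and}\qquad 2\pi i\,W_{22},\]
which are nonzero polynomials in the other three couplings. Where neither vanishes we may use $\al,\be$ as coordinates in place of $\la_1,\la_0$. So a dense part of the admissible set is the product of $S_1\times S_0$ with the complement of a hypersurface in $\mathbb C^3$. This is connected, and (\ref{rank}) is proved.

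\sect{V}

Fix admissible couplings and a value of $t$ for which $I-K^2$ is invertible. Following \cite{TW,W} we introduce
\[Q=(I-K^2)\inv E,\qquad P=KQ,\qquad q=-(Q,E),\qquad w=(P,E).\]
Then
\begin{equation}Q(u)=E(u)\,(1+\hat P(-u)),\qquad P(u)=E(u)\,\hat Q(-u).\label{QP}\end{equation}
Define
\[Y(z)=\begin{pmatrix}1+\hat P(-z)&\hat Q(z)\\ \hat Q(-z)&1+\hat P(z)\end{pmatrix},\qquad \Psi(z)=Y(z)\,h(z)^{\s_3}.\]
From (\ref{QP}) and $h(-z)=1/h(z)$ we see that $\Psi$ has the standard jumps and that
\begin{equation}\Psi(-z)=\s_1\Psi(z)\s_1.\label{sym}\end{equation}

By (\ref{QP}), $Q$ and $P$ continue analytically to a neighborhood of each open arc, and they are exponentially small in half-strips about the unbounded arcs. So the contour in $\hat Q$ and $\hat P$ may be moved away from $z$. This gives, uniformly as $z\to\infty$,
\begin{equation}Y=I+\frac{w\,\s_3+q\,\s}{z}+O(z^{-2}),\qquad \s=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{inf}\end{equation}
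The matrices $\s_1,\s_3,\s$ anticommute, with $\s_3\s_1=\s$, $\s_3\s=\s_1$, $\s\s_1=\s_3$ and $\s^2=-I$.

We claim that
\begin{equation}\Psi(z)=o(d^{-1/2})\qquad\mbox{as }\ d=|z-k|\to0.\label{loc}\end{equation}
By (\ref{h}) and (\ref{sym}) it is enough to estimate $\hat f/h$ for $f=Q,P$. Fix a small $\delta>0$. If $z$ is at distance at least $\delta d$ from $\G$, then with $r=|v-k|$,
\[\Big|\frac{\hat f(z)}{h(z)}\Big|\le C\int_{\G(k)}\frac{(r/d)^{\gamma_k}}{r+d}\,|f(v)|\,|dv|+Cd^{-\gamma_k}\|f\|.\]
This is at most $Cd^{-1/2}\|f\|$ by Schwarz's inequality. It is $o(d^{-1/2})$ when $f$ vanishes near $k$, and hence for all $f\in L^2$. Suppose instead that $z$ is within $\delta d$ of $\G$. The estimate just proved applies at the negatives of the points in the disc of radius $2\delta d$ about $z$. So (\ref{QP}) shows that the continuations of $Q$ and $P$ are $o(d^{-1/2})$ in this disc. We push the contour out to the boundary of the disc, and the new piece contributes $o(d^{-1/2})$ to $\hat f/h$. This proves (\ref{loc}). Cauchy's estimates then give $\Psi_z=o(d^{-3/2})$ and $\Psi_t=O(d^{-1/2})$.

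The functions $\det\Psi$, $\Psi_t\Psi\inv$ and $\Psi_z\Psi\inv$ have no jumps. By (\ref{loc}) the first is entire, so it equals 1. The second is then entire, and the third has at most simple poles at the points $k$. Using (\ref{inf}) and (\ref{sym}) we obtain
\begin{equation}\Psi_t=\cB\Psi,\qquad \cB=-\hf z\,\s_3+q\,\s_1,\label{B}\end{equation}
\begin{equation}\Psi_z=\cA\Psi,\qquad \cA=-\hf t\,\s_3+\frac{\rho_0\,\s_1}{z}+\frac{R}{z-1}+\frac{\s_1R\,\s_1}{z+1},\label{A}\end{equation}
where $\rho_0$ is a scalar and $R$ has trace zero. The coefficient of $z\inv$ in $\cA$ at infinity is $tq\,\s_1$, so we may write
\begin{equation}2R=p\,\s_1+\ell\,\s_3+m\,\s,\qquad p=tq-\rho_0.\label{R}\end{equation}

Let $\pm\rho_1$ be the eigenvalues of $R$. For $k=0,1$ the system (\ref{A}) has a nonzero Frobenius solution which is $O(d^{\,|\re\om_k\rho_k|})$ along a spiral. Its Wronskians with the columns of $\Psi$ are constants, not both zero. So (\ref{loc}) forces $\rho_k\in S_k$.

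The continuation of $\Psi$ around 1 is $\Psi V_1\inv$. Hence
\begin{equation}\tr V_1=2\cos2\pi\rho_1.\label{t1}\end{equation}
At 0 consider the map $\xi(z)\mapsto\s_1\xi(e^{i\pi}z)$, which acts on solutions of (\ref{A}). By (\ref{sym}) its matrix in the basis formed by the columns of $\Psi$ is $\s_1V_0\inv$, whose trace is $-\tr\s_1V_0$. Since $\rho_0\in S_0$, the number $2\rho_0$ is not a nonzero integer, so there are unique solutions $z^{\pm\rho_0}\big((1,\pm1)^T+O(z)\big)$ with the second factor holomorphic. They are eigenvectors of the map, with eigenvalues $e^{i\pi\rho_0}$ and $-e^{-i\pi\rho_0}$. Hence
\begin{equation}i\tr\s_1V_0=2\sin\pi\rho_0.\label{t0}\end{equation}
Compare (\ref{t1}) and (\ref{t0}) with (\ref{ab2}). Since $\rho_k\in S_k$, we conclude that for $K_\pm$ we have $\rho_0=\be_\pm$, and that the eigenvalues of $2R$ are $\theta_\pm$ and $-\theta_\pm$.

\sect{VI}

We now compare the two operators. The function
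\[G=(z^2-1)^{1/2}\,\Psi_-\Psi_+\inv=Y_-\,(z-\s_3)\,Y_+\inv\]
has no jumps on $\pm\G$, by the first expression, and none on the cut, by the second. By (\ref{loc}) it is entire, and then (\ref{inf}) gives
\[G=z+N,\qquad N=-(1+w_+-w_-)\,\s_3+(q_--q_+)\,\s.\]
Since $\det G=z^2-1$, we have $(1+w_+-w_-)^2-(q_--q_+)^2=1$. Also $w-q=((I-K)\inv E,E)$, so by (\ref{rank}) the sum of $1+w_+-w_-$ and $q_--q_+$ is $D=e^\psi$. Therefore
\[N=-\s_3\cosh\psi+\s\sinh\psi,\qquad q_--q_+=\sinh\psi.\]

Differentiation of $G$ gives
\[G_t=\cB_-G-G\,\cB_+,\qquad G_z=\frac{z}{z^2-1}\,G+\cA_-G-G\,\cA_+.\]
At $z=0$ the first equation says $N'=(q_++q_-)\,\s_1N$, that is, $\psi'=q_++q_-$. From here on $q,p,\ell,m,\theta$ without subscripts belong to $K_+$. Thus
\begin{equation}\psi'=2q+\sinh\psi,\qquad p=tq-\be,\qquad\theta=\al-\hf.\label{e1}\end{equation}

The residue of the second equation at $z=1$ is
\[(R_-+\hf)(I+N)=(I+N)\,R_+.\]
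The matrix $I+N$ has rank one, so both sides equal $I+N$ times a common eigenvalue of $R_-+\hf$ and $R_+$. The former has eigenvalues $-\theta/2$ and $1+\theta/2$, and the latter $\pm\theta/2$. The common one is $-\theta/2$, and so $(I+N)(2R_++\theta)=0$. The coefficients of $\s_3$ and $\s$ in this relation give
\begin{equation}\ell=\theta\cosh\psi-p\sinh\psi,\qquad m=p\cosh\psi-\theta\sinh\psi.\label{lm}\end{equation}

Finally, (\ref{B}) and (\ref{A}) imply
\begin{equation}\cA_t-\cB_z=[\cB,\cA],\label{zc}\end{equation}
and the residue of this at $z=1$ is
\begin{equation}p'=-m,\qquad \ell'=-2qm,\qquad m'=-p-2q\ell.\label{res}\end{equation}
The first of these equations is
\begin{equation}p'=\theta\sinh\psi-p\cosh\psi.\label{e2}\end{equation}
By (\ref{e1}) we have $t\psi'=2p+2\be+t\sinh\psi$, and hence
\[(t\psi')'=2p'+\sinh\psi+(2p+2\be+t\sinh\psi)\cosh\psi.\]
So, given (\ref{e1}), equation (\ref{e2}) is equivalent to
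\[(t\psi')'=t\sinh\psi\cosh\psi+2\al\sinh\psi+2\be\cosh\psi.\]
This is (\ref{P}), and Theorem 1 is proved.

\sect{VII}

We turn to Theorem 2. Given a solution $\psi$ of (\ref{P}), define $q,p,\theta$ by (\ref{e1}) and $\ell,m$ by (\ref{lm}). Define $\cB$ and $\cA$ by (\ref{B})--(\ref{R}) with $\rho_0=\be$. Then $(2R)^2=p^2+\ell^2-m^2=\theta^2$. Equation (\ref{e2}) holds, and differentiating (\ref{lm}) gives the rest of (\ref{res}). The difference of the two sides of (\ref{zc}) therefore has no poles. It vanishes at infinity, so (\ref{zc}) holds.

We use the standard existence theorem at an irregular singular point (see \cite{FIKN,JMU}). Since the coefficient of $z\inv$ in $\cA$ is off-diagonal, it gives a unique solution $\Phi$ of (\ref{A}) with
\[\Phi=\big(I+\Phi_1z\inv+O(z^{-2})\big)\,e^{-tz\s_3/2}\]
in closed subsectors of $-\frac{3\pi}2<\arg tz<\frac\pi2$. This solution is holomorphic in $t$, and the expansion is locally uniform in $t$. The sector contains $-\pi\le\arg z\le0$. The solution $\s_1\Phi(e^{-i\pi}z)\s_1$ has the same asymptotics near $\arg z=0$, where the first column is the recessive one. So
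\begin{equation}\s_1\Phi(e^{-i\pi}z)\s_1=\Phi(z)\,U(\tau)\label{stokes}\end{equation}
for some number $\tau$.

Let $\Pi$ be the region bounded by $-\G_{-1}$ and $\G_1$ which contains the far part of the negative imaginary axis. We regard $\Phi$ as a function on $\Pi$, and denote by $\Phi M$ its continuation along a small positive circuit about 1. Then $\det M=1$.

Neither $M$ nor $\tau$ depends on $t$. Indeed, by (\ref{zc}) we have $\Phi_t-\cB\Phi=\Phi C$ with $C$ independent of $z$. Equation (\ref{A}) gives $[\Phi_1,\s_3]=-2q\s_1$, so $\Phi C\Phi\inv=O(z\inv)$. Looking in the directions $\arg z=0$ and $\arg z=-\pi$ we find $C=0$. So $\Phi$, its continuations, and the left side of (\ref{stokes}) all satisfy (\ref{B}).

A $2\times2$ matrix of determinant 1 whose lower left entry is not zero is a product $U(x_1)L(x_2)U(x_3)$. Hence every matrix of determinant 1 is a product $U(x_1)L(x_2)U(x_3)L(x_4)$. Conjugation by $\Delta$ preserves both kinds of factor. So with $b=a-\hf$ we can choose $\la_1,\mu_{-1},\mu_1,\la_{-1}$, and then $\la_0$, such that
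\begin{equation}V_1=M\inv,\qquad \la_{-1}+\la_0+\la_1=\tau.\label{choice}\end{equation}

Define $\widetilde\Psi$ to be $\Phi$ in $\Pi$, and extend it along paths by analytic continuation, multiplying by the standard jump at each crossing. We check that the result does not depend on the path. The circuit about 1 returns $\Phi$, by the first relation in (\ref{choice}). A large counterclockwise arc from $\Pi$ to $-\Pi$ crosses $\G_1,\G_0,\G_{-1}$, and by (\ref{stokes}) and the second relation it produces $\s_1\Phi(-z)\s_1$. By symmetry the circuit about $-1$ returns this function, and the rest of the large circle leads back to $\Phi$. These three loops generate the fundamental group of $\mathbb C\setminus\{0,\pm1\}$. So $\widetilde\Psi$ is well defined, has the standard jumps, and satisfies (\ref{sym}).

The exponents $\theta/2$ and $\be$ lie in $S_1$ and $S_0$, so $\widetilde\Psi$ satisfies (\ref{loc}). The derivations of (\ref{t1}) and (\ref{t0}) apply to it. They show that our couplings obey (\ref{ab}) with the given $\al$ and $\be$, and in particular that they are admissible. Furthermore $\widetilde\Psi\,e^{tz\s_3/2}\to I$ as $z\to\infty$. This is clear in $\Pi$. In the two half-strips between $\G_1$ and $\G_{-1}$ it holds because $\widetilde\Psi$ has the form $\Phi\,U(x)$ there and $e^{-tz}\to0$. Elsewhere it follows from (\ref{sym}).

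Let $\Psi_+$ be the matrix of Section V for these couplings. It exists for $t$ outside a discrete set. The function $\widetilde\Psi\,\Psi_+\inv$ is entire and tends to $I$, so $\widetilde\Psi=\Psi_+$. Thus $\psi$ and $\log D$ give rise to the same $p,\ell,m$. By (\ref{lm}),
\[\ell-m=(\theta-p)\,e^\psi,\qquad \ell+m=(\theta+p)\,e^{-\psi}.\]
Since $\al\in S_1$ we have $\theta\ne0$, so at least one of $\theta\pm p$ is not zero. Therefore $e^\psi=D$, which proves Theorem 2.

\sect{VIII}

Three points remain from Section I.

The first is that the four constants in (\ref{three}) are all effective. Take $\kappa_k=0$ and $\mu_{\pm1}=0$. The restriction of $\Psi_+$ to $\Pi$ has the asymptotics of $\Phi$ in the directions $\arg z=0$ and $-\pi$, so it equals $\Phi$. Hence $\al$, $\be$ and $\psi$ determine $V_1$ and $\la_{-1}+\la_0+\la_1$. The lower right entry of $V_1$ is $e^{i\pi(a-1/2)}$, which determines $a$, and the off-diagonal entries then determine $\la_{\pm1}$. So for given $\al$ and $\be$, different quadruples satisfying (\ref{three}) give different solutions.

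The second is that we recover the whole of the result of \cite{MTW,W}. Take in addition $\la_{-1}=0$. Then $K$ vanishes on the singular blocks at $\pm1$, and Sections II and III require only $\re a>-\hf$. Keep $e^{i\pi a}\la_0$ fixed and continue analytically in $a$. We find that $\log D$ satisfies (\ref{P}) for all $\re\al>-\hf$ and $|\re\be|<\hf$, with
\[a=\al,\qquad \la_0=\frac{e^{-i\pi\al}\sin\pi\be}{\pi i},\qquad \la_1\ \mbox{arbitrary}.\]
When $\be=0$ only the arc $(1,\infty)$ is left, and this is the original formula.

The third concerns real parameters outside $(-\hf,\hf)$, for which we use the classical B\"acklund transformations (see \cite{GLS}). If $\theta\ne0$ then by (\ref{e2}) neither of $p\pm\theta$ vanishes identically. The substitution
\[e^\psi\mapsto e^\psi\,\frac{p-\theta}{p+\theta},\qquad \theta\mapsto-\theta,\]
with $p$ and $q$ unchanged, preserves (\ref{e2}) and the equation $\psi'=2q+\sinh\psi$. It is an involution which replaces $\al$ by $1-\al$. The substitution $e^\psi\mapsto-e^{-\psi}$ replaces $\al$ by $-\al$. Together they give invertible transformations, rational in $t$, $e^\psi$ and $\psi'$, which shift any $\al\notin\hf+\mathbb Z$ by an arbitrary integer and leave $\be$ alone. The map $\psi(t)\mapsto\psi(it)+i\pi/2$ interchanges $\al$ and $\be$, and conjugating by it gives such transformations for $\be$.

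So if neither parameter belongs to $\hf+\mathbb Z$, we can move each real parameter into $(-\hf,\hf)$ and apply Theorem 2. Every solution $e^\psi$ is then a rational function of $t$, $D$ and $D'$, as was asserted.

\end{document}
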